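\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Logarithmic means of an inner function]{Logarithmic means of an inner function in a de Branges--Rovnyak space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mashreghi, Paris\'e and Ransford that the logarithmic means of a Taylor series can tend to infinity in a de Branges--Rovnyak space $\cH(b)$ with $b$ non-extreme. The example is $f(z)=\exp(-(1+z)/(1-z))$ with $b=(1+z)f/2$, and the proof rests on the inequality $xe^{-2x}\le 1/2$.

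The same $f$ and $b$ also work for the Taylor partial sums and for their Ces\`aro, Abel and Borel means.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $\bD$ be the open unit disk, $\bT$ the unit circle and $m$ normalized Lebesgue measure on $\bT$. For $g$ holomorphic on $\bD$, we write $\hat g(n)$ for its Taylor coefficients, $s_n[g]$ for its Taylor partial sums, and $g_t(z):=g(tz)$ for its dilates. The \emph{logarithmic means} of $g$ are
\[
L_r[g]:=\frac{1}{\log\frac{1}{1-r}}\sum_{n\ge0}\frac{r^{n+1}}{n+1}\,s_n[g]\qquad(0<r<1).
\]

When $b$ is a non-extreme point of the unit ball of $H^\infty$, every function in the de Branges--Rovnyak space $\cH(b)$ is a limit of polynomials, yet it may be impossible to recover it from its Taylor series by the usual methods. El-Fallah, Fricain, Kellay, Mashreghi and Ransford \cite{EFKMR} found a function whose dilates tend to infinity in norm. Mashreghi, Paris\'e and Ransford \cite[Theorem~1.1]{MPR} showed that its logarithmic means do so too. In that example, $b$ contains the square of the Blaschke product $B$ with zeros $w_n=1-4^{-n}$, and the function is a series of Cauchy kernels at these zeros. The main work is a lower bound for $|B(rw_n)|$, which uses the uniform separation of $(w_n)$. The resulting estimate for the dilates is then carried over to $L_r$ by Bochner integration in $\cH(b)$.

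Related examples have been found with $b$ outer \cite{MR}, and for partial sums and lower-triangular methods \cite{PR}. Recently Ransford \cite{Ra26b} answered the question at the end of \cite{MPR} by constructing a function that is not even in the closed linear span of its partial sums. This too implies the theorem of \cite{MPR}, by weak compactness, but it takes a long combinatorial construction and a perturbation argument for unbounded operators.

We prove the theorem of \cite{MPR} with an example in closed form.

\begin{theorem}\label{T:Main}
Let
\[
f(z):=\exp\Bigl(-\frac{1+z}{1-z}\Bigr)\qquad\text{and}\qquad b(z):=\frac{1+z}{2}\,f(z).
\]
Then $b$ is a non-extreme point of the unit ball of $H^\infty$, the functions $f$ and $L_r[f]$ belong to $\cH(b)$, and
\[
\lim_{r\to1^-}\|L_r[f]\|_b=\infty.
\]
\end{theorem}

The proof is given in \S\ref{S:Log}. Instead of estimating anything from below, we show that a bounded linear functional takes the value $1$ at $f$, but has real part at most $1/2$ at every dilate of $f$, and so at every average of dilates. Weak compactness then forces the norms to tend to infinity. The only result about $\cH(b)$ that we quote is the textbook description of its norm, Theorem~\ref{T:Sarason}.

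The choice of functional, and the idea of multiplying a rational symbol by an inner function, come from \cite{EFKMR}. The observation that $L_r$ averages dilates comes from \cite{MPR}. What is new is the example and the way it is treated in \S\ref{S:Log}.

One more elementary identity extends the result to other methods.

\begin{theorem}\label{T:General}
Let $f$ and $b$ be as in Theorem~\ref{T:Main}. Let $K$ be a regular summability method, given by functions $k_n:[0,R)\to\bC$, such that the series $K_r[f]:=\sum_{n\ge0}k_n(r)s_n[f]$ converges in $\cH(b)$ for every $r$. Then
\[
\lim_{r\to R^-}\|K_r[f]\|_b=\infty.
\]
The convergence hypothesis holds for every power-series method and every matrix method with finite rows.
\end{theorem}

This contains \cite[Corollary~1.2]{MPR}, on generalized Abel means, with one function serving for all orders. The existence of some function with this property can also be deduced from \cite{Ra26b}. Theorem~\ref{T:General} is proved in \S\ref{S:Other}, which is not needed for Theorem~\ref{T:Main}.

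\section{Summability methods}\label{S:Methods}

Functions $k_n:[0,R)\to\bC$ $(n\ge0)$, where $0<R\le\infty$, define a \emph{regular} summability method if, for every convergent complex sequence $(x_n)$, the series $\sum_n k_n(r)x_n$ converges and its sum tends to $\lim_n x_n$ as $r\to R^-$. A \emph{matrix method} is one for which $R=\infty$ and $k_n(r)$ depends only on $n$ and the integer part of $r$. A \emph{power-series method} has $k_n(r)=p_nr^n/p(r)$, where $p(r)=\sum_n p_nr^n$ has radius of convergence $R$, with $p_0>0$ and all $p_n\ge0$.

The logarithmic method is regular, because its weights are positive, have sum $1$, and individually tend to $0$ as $r\to1^-$. In particular,
\begin{equation}\label{E:Pointwise}
L_r[g](z)\to g(z)\qquad(z\in\bD,\ r\to1^-).
\end{equation}

For $0<r<1$, let $\mu_r$ be the probability measure on $[0,r]$ given by
\[
d\mu_r(t):=\frac{1}{\log\frac1{1-r}}\,\frac{dt}{1-t}.
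\]
The next lemma is the formula $L_r[g]=\int g_t\,d\mu_r(t)$ of \cite{MPR}, written in terms of coefficients.

\begin{lemma}\label{L:Average}
If $g\in H^2$ and $0<r<1$, then
\[
L_r[g](z)=\sum_{k\ge0}\Bigl(\int t^k\,d\mu_r(t)\Bigr)\hat g(k)z^k\qquad(z\in\bD).
\]
In particular, $L_r[g]$ extends holomorphically to $|z|<1/r$.
\end{lemma}

\begin{proof}
Substitute $s_n[g](z)=\sum_{k\le n}\hat g(k)z^k$ in the definition of $L_r[g]$. The double series converges absolutely, so we may sum over $n$ first, using
\[
\sum_{n\ge k}\frac{r^{n+1}}{n+1}=\int_0^r\frac{t^k}{1-t}\,dt.
\]
The last assertion holds because $0\le\int t^k\,d\mu_r(t)\le r^k$.
\end{proof}

\section{Background on de Branges--Rovnyak spaces}\label{S:Background}

Let $P_+$ be the orthogonal projection of $L^2(\bT)$ onto $H^2$, and let $T_\psi g:=P_+(\psi g)$ for $\psi\in L^\infty(\bT)$ and $g\in H^2$. For $b$ in the unit ball of $H^\infty$, the Hilbert space $\cH(b)$ is the range of $(I-T_bT_{\overline b})^{1/2}$, with the range norm $\|\cdot\|_b$.

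We call $(b,a)$ a \emph{Pythagorean pair} if $b,a\in H^\infty$, the function $a$ is outer with $a(0)>0$, and $|a|^2+|b|^2=1$ a.e.\ on $\bT$. In that case $b$ is non-extreme, since $b\pm a^2/2$ both lie in the unit ball.

\begin{theorem}[{\cite[\S IV-1]{Sarason}}]\label{T:Sarason}
Let $(b,a)$ be a Pythagorean pair. A function $g\in H^2$ lies in $\cH(b)$ exactly when $T_{\overline b}g=T_{\overline a}g^+$ for some $g^+\in H^2$. The function $g^+$ is then unique, and
\[
\|g\|_b^2=\|g\|_{H^2}^2+\|g^+\|_{H^2}^2.
\]
\end{theorem}

Consequently $g\mapsto g^+(0)$ and the evaluations at points of $\bD$ are bounded linear functionals on $\cH(b)$.

We need two standard lemmas, and include their proofs. The first is the formula behind \cite[Theorem~4.1]{CGR}.

\begin{lemma}\label{L:Coefficients}
Let $(b,a)$ be a Pythagorean pair and let $\phi:=b/a$. If $g$ is holomorphic on a neighbourhood of $\overline\bD$, then $g\in\cH(b)$ and
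\begin{equation}\label{E:Coefficients}
\hat{g^+}(k)=\sum_{n\ge0}\overline{\hat\phi(n)}\,\hat g(n+k)\qquad(k\ge0).
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat g(n)=O(q^n)$ for some $q\in(0,1)$, and $\sum_n|\hat\phi(n)|q^n<\infty$ because $\phi$ is holomorphic on $\bD$. So the right-hand side of \eqref{E:Coefficients} is $O(q^k)$, and is the $k$-th coefficient of some $u\in H^2$. Since $a\phi=b$, the $k$-th coefficient of $T_{\overline a}u$ is the absolutely convergent sum
\[
\sum_{j,n\ge0}\overline{\hat a(j)\hat\phi(n)}\,\hat g(n+j+k)=\sum_{l\ge0}\overline{\hat b(l)}\,\hat g(l+k).
\]
This is also the $k$-th coefficient of $T_{\overline b}g$. Thus $g\in\cH(b)$ and $g^+=u$.
\end{proof}

\begin{lemma}\label{L:Weak}
Let $(b,a)$ be a Pythagorean pair, and let $g,g_1,g_2,\dots\in\cH(b)$. If $g_j\to g$ pointwise on $\bD$ and $\liminf_j|g_j^+(0)-g^+(0)|>0$, then $\|g_j\|_b\to\infty$.
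\end{lemma}

\begin{proof}
Otherwise $(g_j)$ has a bounded subsequence, and hence a weakly convergent one. Its weak limit is $g$, since point evaluations are bounded. Along this subsequence $g_j^+(0)\to g^+(0)$, a contradiction.
\end{proof}

\section{Divergence of the logarithmic means}\label{S:Log}

From now on,
\[
h:=\frac{1+z}{1-z},\qquad f:=e^{-h},\qquad b:=\frac{1+z}{2}\,f,\qquad a:=\frac{1-z}{2}.
\]
Since $\Re h>0$ on $\bD$ and $\Re h=0$ on $\bT\setminus\{1\}$, the function $f$ is inner. Also $a$ is outer and $|1+z|^2+|1-z|^2=4$ on $\bT$. Hence $(b,a)$ is a Pythagorean pair, $b$ is non-extreme, and
\[
\phi:=b/a=hf.
\]

\begin{lemma}\label{L:Plus}
We have $f\in\cH(b)$ and $f^+=1$.
\end{lemma}

\begin{proof}
As $|f|=1$ a.e.\ on $\bT$,
\[
T_{\overline b}f=P_+\Bigl(\frac{1+\overline z}{2}\Bigr)=\frac12=P_+\Bigl(\frac{1-\overline z}{2}\Bigr)=T_{\overline a}1.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:Half}
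For $0\le t<1$, we have $\displaystyle\Re\sum_{n\ge0}\overline{\hat\phi(n)}\,\hat f(n)\,t^n\le\frac12$.
\end{lemma}

\begin{proof}
Put $\rho:=\sqrt t$. By Parseval's formula, the sum equals $\int_\bT\overline{\phi_\rho}f_\rho\,dm$. Now $\overline\phi f=\overline h\,e^{-2\Re h}$, so the real part of the integrand has the form $xe^{-2x}$ with $x=\Re h_\rho>0$. This is at most $1/2$, because $2x\le e^{2x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Lemmas~\ref{L:Average} and~\ref{L:Coefficients}, we have $L_r[f]\in\cH(b)$ and
\[
(L_r[f])^+(0)=\sum_{n\ge0}\overline{\hat\phi(n)}\,\hat f(n)\int t^n\,d\mu_r(t)
=\int\Bigl(\sum_{n\ge0}\overline{\hat\phi(n)}\,\hat f(n)\,t^n\Bigr)d\mu_r(t),
\]
the last series being uniformly convergent on $[0,r]$. As $\mu_r$ is a probability measure, Lemmas~\ref{L:Half} and~\ref{L:Plus} give
\[
\Re\,(L_r[f])^+(0)\le\tfrac12\quad(0<r<1),\qquad\text{whereas}\qquad f^+(0)=1.
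\]
By \eqref{E:Pointwise} and Lemma~\ref{L:Weak}, it follows that $\|L_{r_j}[f]\|_b\to\infty$ for every sequence $r_j\to1^-$.
\end{proof}

\section{Consequences for other summability methods}\label{S:Other}

A general method need not average dilates, so here we work with partial sums. Let $\alpha_n:=\hat f(n)$, which is real, and let $\tau_n:=\alpha_0+\dots+\alpha_n$, with $\tau_{-1}:=0$. Then $f/(1-z)=\sum_n\tau_nz^n$, and so $\hat\phi(n)=\tau_n+\tau_{n-1}$. Lemma~\ref{L:Coefficients} now gives a telescoping sum:
\begin{equation}\label{E:Telescope}
(s_n[f])^+(0)=\sum_{k=0}^n(\tau_k+\tau_{k-1})(\tau_k-\tau_{k-1})=\tau_n^2.
\end{equation}

The number $e\tau_n$ is the value at $2$ of the $n$-th Laguerre polynomial, so the next lemma follows from Fej\'er's asymptotic formula \cite[Theorem~8.22.1]{Szego}. We give a direct proof, in the spirit of Sonin's energy method for differential equations.

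\begin{lemma}\label{L:Tau}
We have $\tau_n\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Comparing coefficients in $(1-z)f'=-2f/(1-z)$, we get
\[
2\tau_n=n\alpha_n-(n+1)\alpha_{n+1}\qquad(n\ge0).
\]
Set $E_n:=2\tau_n\tau_{n-1}+n\alpha_n^2$. Then $E_0=0$ and
\[
E_{n+1}-E_n=2\tau_n(\alpha_n+\alpha_{n+1})+(n+1)\alpha_{n+1}^2-n\alpha_n^2=-\alpha_n\alpha_{n+1}.
\]
Since $f$ is inner, it follows that
\[
\lim_{n\to\infty}E_n=-\sum_{k\ge0}\alpha_k\alpha_{k+1}=-\int_\bT z|f|^2\,dm=0.
\]
Finally, $E_n=\tau_n^2+\tau_{n-1}^2+(n-1)\alpha_n^2\ge\tau_n^2$ for $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:General}]
Apply the point evaluations and the functional $g\mapsto g^+(0)$ term by term to the series $K_r[f]$. By regularity, \eqref{E:Telescope} and Lemma~\ref{L:Tau}, as $r\to R^-$ we have $K_r[f]\to f$ pointwise on $\bD$ and
\[
(K_r[f])^+(0)=\sum_{n\ge0}k_n(r)\tau_n^2\to0.
\]
Since $f^+(0)=1$, Lemma~\ref{L:Weak} shows that $\|K_r[f]\|_b\to\infty$.

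The convergence hypothesis is trivial for a matrix with finite rows. For a power-series method, note that $\hat\phi(n)=\tau_n+\tau_{n-1}$ is bounded. By \eqref{E:Coefficients} and the Cauchy--Schwarz inequality, $(s_n[f])^+$ is a polynomial of degree at most $n$ whose coefficients are uniformly $O(\sqrt{n+1})$. Hence $\|s_n[f]\|_b=O(n+1)$, and $\sum_np_nr^n\|s_n[f]\|_b<\infty$ for $0\le r<R$.
\end{proof}

In particular, the norms tend to infinity for the partial sums of $f$, for their Ces\`aro means, for their generalized Abel means ($p(r)=(1-r)^{-1-\beta}$ with $\beta>-1$), and for their Borel means ($p(r)=e^r$).

\section{An open problem}

Our argument separates $f$ from the regular means of its partial sums, but not from all their linear combinations, so it does not recover the theorem of \cite{Ra26b}. We do not know whether an inner function can serve there too.

\begin{problem}
Can an inner function $g$ belong to some $\cH(b)$, with $b$ non-extreme, without belonging to the closure in $\cH(b)$ of the span of its partial sums $s_n[g]$?
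\end{problem}

\end{document}
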